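\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\begin{center}
{\Large\bf Two-Loop Divergences and Finiteness\\[0.3cm]
of SUSY Gauge Theories in Six Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the two-loop divergence of the irreducible
four-hypermultiplet function in $D=6$, $N=(1,0)$ gauge theory, including
the simple pole, for any compact gauge group and any matter
representation. For a semisimple group it survives on shell whenever two
hypermultiplets are charged under a common gauge factor, even if the model
is finite at one loop. We also prove that the only interacting models that
are both anomaly free and one-loop finite are the $N=(1,1)$ theories. The
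$SO(10)$ and $E_6$ models suggested as finite GUTs in the bulk diverge at
one and at two loops.
\end{abstract}

\section{Introduction}

A gauge theory in six dimensions has a coupling of negative mass dimension.
It can do without new counterterms only if the UV divergences cancel.
Kazakov \cite{K1} found that in the $N=(1,0)$ theory the one-loop
divergences of the gauge sector cancel in the Feynman gauge when
\begin{equation}\label{kaz}
T_R=C_A ,
\end{equation}
where $T_R$ is the total index of the hypermultiplets. He listed five GUT
models with this property and raised the possibility that such models are
finite, leaving the matter sector and higher loops open.

The one-loop counterterm with matter was later obtained by Buchbinder,
Ivanov, Merzlikin and Stepanyantz \cite{B1,B2}. They showed that it survives
on shell in the Abelian theory and vanishes for one adjoint hypermultiplet,
that is, in the $N=(1,1)$ theory. The latter is finite on shell also at two
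loops \cite{HS} and diverges at three \cite{Bern}; see also \cite{K2}. For
general matter much less is known. The two-loop hypermultiplet propagator
was found in \cite{B3}, where the four-point function was left as the next
problem. The subsequent two-loop calculations \cite{B4} concern the
off-shell poles of the $N=(1,1)$ theory; see the review \cite{rev}. Two-loop
integrands for SQCD with eight supercharges were constructed in \cite{JKM},
but to our knowledge the $D=6$ pole of the four-matter amplitude has not
been extracted from them.

In what follows we calculate this four-point function for arbitrary matter.
The result is eq.~(\ref{main}). We then show that:
\begin{itemize}
\item If the gauge anomaly cancels, the $S$-matrix is one-loop finite only
for a product of $N=(1,1)$ theories and free fields. For a simple group the
same holds with the anomaly condition replaced by (\ref{kaz}).
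\item For a semisimple group, if two hypermultiplets (full or half) are
charged under a common simple factor, the $S$-matrix has a two-loop
divergence. No relation among the indices, Casimir operators or couplings
removes it.
\end{itemize}

\section{The Model}

We consider vector multiplets of a compact group $G$ minimally coupled to
hypermultiplets, without tensor multiplets or gravity. We use dimensional
reduction to $D=6-2\ve$, and ``finite'' means free of poles in $\ve$.

The matter fields form a space ${\cal R}$ with an invariant symplectic form
$\la\,,\ra$. For full hypermultiplets ${\cal R}=R\oplus\bar R$. The Hermitian
generators $T^a$ include the gauge couplings and obey
\[
\la x,T^ay\ra=\la y,T^ax\ra,\qquad [T^a,T^b]=if^{abc}T^c,\qquad T^aT^a=C_R,
\]
\[
\tr_{\cal R}T^aT^b=2(T_R)_{ab},\qquad f^{acd}f^{bcd}=(C_A)_{ab}.
\]
The space ${\cal R}$ is an orthogonal sum of minimal symplectic
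\emph{blocks} $r$. A block is either an irreducible pseudoreal
representation (a half-hypermultiplet), or an irreducible real or complex
representation plus its conjugate. On a block $C_R$ is a number $C_r$, and
$T_R=\sum T_r$. Symmetrized products of unit weight are denoted by
$T^{(ab)}$ and $T^{(abc)}$.

We work in harmonic superspace \cite{GIOS,Z} with analytic superfields $q^+$
and $V^{++}=\sqrt2\,V^{++a}T^a$. The Euclidean action is
\begin{equation}\label{act}
S=S_{YM}+\frac12\int d\zeta\,\la q^+,(D^{++}+V^{++})q^+\ra,\qquad
\delta S_{YM}=\int d^6x\,d^8\theta\,du\;\delta V^{++a}V^{--a},
\end{equation}
where $d\zeta$ is the analytic measure including $du$, and
\begin{equation}\label{flat}
D^{++}V^{--}-D^{--}V^{++}+[V^{++},V^{--}]=0 .
\end{equation}
Factors of $i$ are absorbed into $V^{++}$ and the measure. On analytic
superfields $\frac12(D^+)^4(D^{--})^2=\Box=-p^2$. An $L$-loop supergraph with
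$N_q$ hypermultiplet legs and $N_D$ spinor derivatives on its legs has the
degree of divergence \cite{B1,B3}
\begin{equation}\label{pc}
\omega=2L-N_q-N_D/2 .
\end{equation}

\subsection{The one-loop divergence on shell}

For simple $G$ and irreducible $R$, eq.~(4.23) of \cite{B2} gives an on-shell
pole proportional to
\[
\int d\zeta\,\Big[\tfrac16(C_A-T_R)-(C_A-C_R)\Big]F^{++a}F^{++a},
\]
where the field equation sets $F^{++a}$ proportional to
$\mu^a=\la q^+,T^aq^+\ra$. By (\ref{pc}) the irreducible four-point function
converges at one loop. The pole therefore comes from self-energy and vertex
corrections to the exchange of one vector multiplet. Their colour factors
are linear in $T_R$, $C_A$ and $C_R$ with model-independent coefficients.
Hence for any $G$ and ${\cal R}$ the on-shell pole is a nonzero multiple of
$\int d\zeta\,Q(q^+)$, where
\begin{equation}\label{Q}
Q=\sum_r\mu^a\,(\kappa_r)_{ab}\,\mu^b_r,\qquad \kappa_r=T_R+5C_A-6C_r ,
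\end{equation}
and $\mu_r$ is the contribution of the block $r$ to $\mu$. This is a quartic
hyperk\"ahler potential \cite{GIOS}, whose four-scalar amplitude is $s$ times
the fourth derivative of $Q$. One-loop finiteness thus means that the
polynomial $Q$ vanishes identically.

The relative coefficient $-6$ is important below, so we check it by
unitarity in the Abelian theory. The tree amplitude for two scalars with
isospin up is
\[
-2\Big[Y+\frac{2X}{1-z}+\frac{2XP}{1+z}\Big].
\]
Here $z$ is the cosine of the scattering angle, $X=T\otimes T$, $P$ is the
permutation, and $Y$ is the colour factor of annihilation. One has
$Y^2=2T_RY$, $XY=YX=-C_RY$ and $PY=Y$. In $D=6$ the angular measure is
$\frac34(1-z^2)dz$, so $2/(1\pm z)$ has mean value 3. The terms of the cut
that contain $Y$ add up to $8(T_R-6C_R)Y$, in agreement with (\ref{Q}).

\subsection{Supergraphs in a constant background}

By (\ref{pc}) the irreducible two-loop function with four hypermultiplet
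legs diverges logarithmically. Its overall divergence is
$\int d^6x\,d^8\theta\,K_{div}(q)$, with no derivatives on $q$. On-shell legs
have the form $q^+=q^iu^+_i$, so $K_{div}$ can be found from vacuum
supergraphs with constant $q^i$. We evaluate them in the Landau gauge
$D^{++}V^{++}=0$. The strategy is the one used for the effective K\"ahler
potential in four dimensions \cite{GN}.

Let $(12)=u_1^{+i}u^+_{2i}$ and
$\Delta_{12}=(D_1^+)^4(D_2^+)^4\delta^8(\theta_1-\theta_2)$. At $\theta_1=\theta$,
$\theta_2=0$,
\begin{equation}\label{exp}
\Delta_{12}=(12)^4\,e^{\,n\cdot\Theta(p)} .
\end{equation}
Here $\Theta^{ij}\propto\theta^{\alpha i}p_{\alpha\beta}\theta^{\beta j}$ is an
isovector, and $n\propto u_1^{+(i}u_2^{+j)}/(12)$ is a unit isovector. For
$u_2^+=u_1^-$ this follows by writing $D^\pm$ as ordinary derivatives
conjugated by $\exp(\theta^+p\,\theta^-)$. The general case follows by
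$SL(2)$ covariance. We also need
\[
(D_1^+)^4(D_2^+)^4(D_3^+)^4=\Box\,\frac{(12)^2(23)^2}{(13)^2}\,(D_1^+)^4(D_3^+)^4 .
\]
To obtain it, expand $D_2^+$ in $D_1^+$ and $D_3^+$. Only the fully contracted
term survives, and its coefficient is fixed by our normalization of $\Box$.
Applying this identity twice, for two factors with the same momentum, gives
\begin{equation}\label{orth}
\int d^8\theta\,\Delta_{12}\Delta_{34}=p^4(12)^2(23)^2(34)^2(41)^2,
\qquad\mbox{in particular}\quad \int d^8\theta\,e^{2n\cdot\Theta}=p^4 .
\end{equation}

Write $V=V^{++}$ and $q^-=q^iu_i^-$. In the Landau gauge
$D^{++}(Vq^-)=Vq^+$. The usual shift that removes the mixing of the quantum
fields \cite{B1,B4} therefore becomes local. After the substitution
$q^+\to q^++h-Vq^-$ the matter Lagrangian is, apart from a term linear in $V$,
\begin{equation}\label{L}
\tfrac12\la h,D^{++}h\ra-\tfrac12V^aM^2_{ab}V^b
+\tfrac12\la h,Vh\ra-\la h,V^2q^-\ra-\tfrac12\la q^-,V^3q^-\ra .
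\end{equation}
At a reference value of the harmonics we put $q^-=\phi$ and
$\la q^+,\cdot\,\ra=\phi^\dagger$. Then
\[
M^2_{ab}=\la q^+,\{T^a,T^b\}q^-\ra=\phi^\dagger\{T^a,T^b\}\phi
\]
is the ordinary vector mass matrix, and it does not depend on $u$. We choose
a basis in which $M^2_{ab}=x_a\delta_{ab}$. The propagators are \cite{GIOS}
\begin{align}
\overline{V^a(1)V^b(2)}&=\delta^{ab}\,\frac{\Delta_{12}}{(12)^2}\,D_a(p),&
D_a(p)&=\frac1{p^2(p^2+x_a)},\label{VV}\\
\overline{\la h(1),v\ra\la h(2),w\ra}&=G(1,2)\,\la w,v\ra,&
G(1,2)&=-\frac{\Delta_{12}}{p^2\,(12)^3}.\label{hh}
\end{align}
The mass insertions in (\ref{VV}) sum geometrically because
$\Delta_{12}/((12)^2\Box)$ is the projector on $D^{++}V=0$.

Most of our graphs have two analytic vertices joined by three lines. One line
restores the full Grassmann measure at both vertices and leaves
$\delta^8(\theta_1-\theta_2)$. Each of the other two then gives $(12)^4$. The
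$D$-algebra thus reduces to the rule
\begin{equation}\label{rule}
\Delta_{12}\Delta_{12}\Delta_{12}\ \longrightarrow\ (12)^8 ,
\end{equation}
which cancels all harmonic denominators.

We write the two-loop effective action as $\int d^6x\,d^8\theta\,K$, with
\[
K=\int\frac{d^Dp_1\,d^Dp_2}{(2\pi)^{2D}}\,(k_1+\dots+k_6),\qquad
p_1+p_2+p_3=0,\qquad y_j=p_j^2 .
\]
Below $D_a$, $D_b$, $D_c$ carry the momenta $p_1$, $p_2$, $p_3$, and all colour
indices are summed. We use
\[
\lambda(y)=y_1^2+y_2^2+y_3^2-2y_1y_2-2y_2y_3-2y_3y_1 .
\]

\subsection{The gauge sector}

In the Landau gauge $V^{++}=v^{ij}u_i^+u_j^+\equiv v^{++}$. The expansion of the
solution of (\ref{flat}) in powers of $v$ is
\[
V^{--}_{(1)}=v^{--},\qquad V^{--}_{(2)}=-[v^{+-},v^{--}],\qquad
D^{++}V^{--}_{(3)}=[v^{++},[v^{+-},v^{--}]] .
\]
The term of order $m$ in the Lagrangian is
$\frac1m\int du\,v^{++a}V^{--a}_{(m-1)}$. For $m=4$ we integrate by parts using
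$v^{++}=D^{++}v^{+-}$. In isovector components, $v^{+-}=V_3$ and
$v^{\pm\pm}=\pm V_1+iV_2$, and the harmonic integral is the average over
rotations. This gives
\begin{align*}
{\cal L}_3&=-\tfrac13\int du\,v^{++a}[v^{+-},v^{--}]^a
=-\tfrac{\sqrt2}{9}\,f^{abc}\epsilon_{IJK}V^a_IV^b_JV^c_K,\\
{\cal L}_4&=-\tfrac14\int du\,[v^{+-},v^{++}]^a[v^{+-},v^{--}]^a
=-\tfrac16\,(f^{abc}V^a_IV^b_J)^2 .
\end{align*}
Both are integrated over the full superspace. Write $V^{++}(u_j)=e_j\cdot V$,
where the $e_j$ are null isovectors and $e_1\cdot e_2=-2(12)^2$. Then (\ref{VV})
reads
\begin{equation}\label{g}
\overline{V_I^aV_J^b}=-\tfrac12\,\delta^{ab}D_a\,g_{IJ}(p),\qquad
e_1^Ie_2^J\,g_{IJ}(p)=(e_1\cdot e_2)\,e^{\,n\cdot\Theta(p)} .
\end{equation}

\underline{The quartic vertex.} At $\theta=0$ one has $g_{IJ}=\delta_{IJ}$, so
\begin{equation}\label{k1}
k_1=-\tfrac16\cdot\tfrac14\,(9-3)\,f_{abc}^2D_aD_b=-\tfrac14\,f_{abc}^2D_aD_b .
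\end{equation}

\underline{Two cubic vertices.} This graph equals
\[
k_2=-\tfrac12\cdot\tfrac2{81}\cdot3!\cdot(-\tfrac12)^3\,f^2_{abc}D_aD_bD_c\,{\cal N},
\qquad {\cal N}=\int d^8\theta\,[g(p_1),g(p_2),g(p_3)],
\]
where $[A,B,C]=\epsilon_{IJK}\epsilon_{LMN}A_{IL}B_{JM}C_{KN}$. The numerator is
a symmetric Lorentz-invariant polynomial of degree four in the momenta. Hence
${\cal N}=\alpha\sum y_j^2+\beta\sum_{j<l}y_jy_l$, and two special
configurations determine it.

First take $p_3=0$. We have $[A,B,1]=\tr A\tr B-\tr AB$ and $g(-p)=g(p)^T$.
By (\ref{orth}), $\int d^8\theta\,g_{IJ}g_{KL}\propto\delta_{JK}\delta_{IL}$, so
the two terms cancel. Thus $\beta=-2\alpha$.

Next take $y_1=y_2=0$ and put $\Theta=\Theta(p_1)$, $\Theta'=\Theta(p_2)$. A null
matrix $p_{\alpha\beta}$ has rank two, so $\Theta$ depends on only four
Grassmann variables. Their product is an isosinglet, and therefore
$\Theta_I\Theta_J=\delta_{IJ}\varpi$, while all cubic products vanish. The same
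holds for $\Theta'$ with $\varpi'$. Equation (\ref{orth}) for $p=p_1+p_2$ gives
\begin{equation}\label{norm}
4\int d^8\theta\,\varpi\varpi'=y_3^2 .
\end{equation}
We expand (\ref{g}) using
\[
(e_1\cdot e_2)\,n=\pm i\,e_1\times e_2,\qquad
(e_1\cdot e_2)(\delta_{IJ}-n_In_J)=e_{1I}e_{2J}+e_{2I}e_{1J}.
\]
With $\sigma=1+\varpi/2$, $a_{IJ}=\pm i\epsilon_{IJK}\Theta_K$ and
$w=\Theta\cdot\Theta'$, the result is
\[
g(p_1)=\sigma+a,\qquad g(p_2)=\sigma'+a',\qquad
g(p_3)=\sigma\sigma'-a\sigma'-a'\sigma+E,
\]
\[
E_{IJ}=w\delta_{IJ}-\Theta_I\Theta'_J-\Theta'_I\Theta_J=(aa'+a'a-w)_{IJ}.
\]
Four terms of $[g,g,g]$ contain $\varpi\varpi'$:
\[
[\sigma,\sigma',\sigma\sigma']=6\sigma^2\sigma'^2,\qquad
[a,\sigma',-a\sigma']=6\varpi\sigma'^2,\qquad
[\sigma,a',-a'\sigma]=6\varpi'\sigma^2,
\]
\[
[a,a',E]=\tr E^2-w^2=2\,\Theta^2\Theta'^2=18\,\varpi\varpi' .
\]
The total coefficient is 36, so (\ref{norm}) gives $\alpha=9$. Hence
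${\cal N}=9\lambda(y)$ and
\begin{equation}\label{k2}
k_2=\tfrac1{12}\,\lambda(y)\,f^2_{abc}D_aD_bD_c .
\end{equation}

\underline{The ghosts.} They contribute $-{\rm Tr}\ln D^{++}(D^{++}+V)$ in the
adjoint representation. The Green function of $(D^{++})^2$ is
$(u_1^-u_2^-)G(1,2)$, so the kernel of $(D^{++})^{-2}D^{++}$ is
$(u_2^+u_1^-)G(1,2)$. The term of second order in $V$ is
\[
(C_A)_{ab}\int d\zeta_1d\zeta_2\,V^a(1)V^b(2)\,G(1,2)G(2,1)\,(u_1^+u_2^-)(u_2^+u_1^-).
\]
The product of the last two factors has harmonic average $1/2$. By
(\ref{rule}),
\begin{equation}\label{k3}
k_3=-\tfrac12\,(C_A)_{cc}\,\frac{D_c}{y_1y_2}.
\end{equation}

\subsection{The matter sector}

Each of the three cubic vertices in (\ref{L}) can be contracted with itself.
The last one can also be contracted with ${\cal L}_3$, but this gives zero,
since one colour tensor is symmetric and the other antisymmetric. There are
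no further irreducible two-loop graphs.

\underline{Two hypermultiplet lines.} The second-order term of
$\frac12{\rm Tr}\ln(1+GV)$ is
\[
-(T_R)_{ab}\int d\zeta_1d\zeta_2\,V^a(1)V^b(2)\,G(1,2)G(2,1).
\]
It multiplies the vector kinetic term by $1+2T_RB(p)$, where $B$ is the scalar
bubble integral. This agrees with the component result in Table~1 of
\cite{K1} and confirms the normalization of (\ref{act}). Closing the vector
line gives
\begin{equation}\label{k4}
k_4=(T_R)_{cc}\,\frac{D_c}{y_1y_2}.
\end{equation}

\underline{One hypermultiplet line.} The vertex is
$-2V^aV^b\la h,T^{(ab)}q^-\ra$. Equations (\ref{VV})--(\ref{rule}) give
\[
k_5=4\int du_1du_2\,(12)\,\la q_2^-,(T^{(ab)})^2q_1^-\ra\,\frac{D_aD_b}{y_3}.
\]
Since $\int du_2\,(12)\,q_2^-=-\frac12q_1^+$, we obtain
\begin{equation}\label{k5}
k_5=-2\,S_{ab}\,\frac{D_aD_b}{y_3},\qquad S_{ab}=\big\|T^{(ab)}\phi\big\|^2 .
\end{equation}

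\underline{Three vector lines.} The vertex is $-\sqrt2\,V^aV^bV^cN^{--}_{abc}$,
where $N^{ij}_{abc}=\la q^i,T^{(abc)}q^j\ra$ is an isovector. Its square is
\[
N^2_{abc}=(N^{+-}_{abc})^2-N^{++}_{abc}N^{--}_{abc}
=(\phi^\dagger T^{(abc)}\phi)^2+|\la\phi,T^{(abc)}\phi\ra|^2 .
\]
The combinatorial factor is $-\frac12\cdot2\cdot3!=-6$. The harmonic integral is
\[
\int du_1du_2\,(12)^2N^{--}(1)N^{--}(2)=\tfrac13\int du\,N^{++}N^{--}=-\tfrac29N^2 .
\]
Thus
\begin{equation}\label{k6}
k_6=\tfrac43\,N^2_{abc}\,D_aD_bD_c .
\end{equation}

\underline{A check.} Take the $N=(1,1)$ theory with its four real scalars in
the Cartan subalgebra. In the root basis $x_a=m_a^2$, where $m_a$ is a
four-vector and $m_a+m_b+m_c=0$ whenever $f_{abc}\neq0$. One finds
\[
S_{ab}=\tfrac18\sum_c|f_{abc}|^2(m_a-m_b)^2,\qquad
N^2_{abc}=\tfrac14|f_{abc}|^2\big[m_a^2m_b^2-(m_a\cdot m_b)^2\big].
\]
Rename $x_a,x_b,x_c$ as $x_1,x_2,x_3$ and symmetrize over the three lines. The
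sum $k_1+\dots+k_6$ becomes $\frac1{12}|f_{abc}|^2D_aD_bD_c$ times
\[
\lambda(y)-\lambda(x)+\sum_{cyc}\Big[2(y_1+x_1)(y_2+x_2)
-(y_3+2x_1+2x_2-x_3)(y_3+x_3)\Big],
\]
which is identically zero. The six graphs cancel before integration, in
agreement with the two-loop finiteness of this theory. The hidden
supersymmetry was not used in the calculation, so this tests the relative
coefficients of the graphs.

\subsection{The two-loop divergence}

The terms quartic in $q$ involve the invariants
\[
U_T=\tr(T_RM^4),\qquad U_A=\tr(C_AM^4),\qquad
U_C=M^2_{ab}\;\phi^\dagger C_R\{T^a,T^b\}\phi,
\]
\[
H=f^{abc}f^{ade}M^2_{bd}M^2_{ce},\qquad N^2=\sum_{abc}N^2_{abc}.
\]
We expand $D_a=y^{-2}-x_ay^{-3}+x_a^2y^{-4}-\dots$ and denote the integral of
$y_1^{-j}y_2^{-l}y_3^{-m}$ by $I_{jlm}$. In $k_5$ we use
\[
T^bT^aT^b=(C_R-\tfrac12C_A)T^a,\qquad
T^bT^{(ac)}T^b=(C_R-C_A)T^{(ac)}+f^{bad}f^{bce}T^{(de)},
\]
with $C_A$ acting symmetrically on the adjoint indices. These identities give
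$4\sum x_aS_{ab}=2U_C-U_A+H/2$. The integrals $I_{330}$ and $I_{420}$ cancel
between $k_1$ and $k_2$. The remaining coefficients are collected in
Table~\ref{t1}.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Graph & $I_{114}$ & $I_{123}$ & $I_{222}$\\ \hline
$k_1+k_2$ & $-\frac12U_A$ & $-U_A-\frac12H$ & $\frac14U_A-\frac12H$\\
$k_3$ & $-\frac12U_A$ & 0 & 0\\
$k_4$ & $U_T$ & 0 & 0\\
$k_5$ & 0 & $2U_C-U_A+\frac12H$ & 0\\
$k_6$ & 0 & 0 & $\frac43N^2$\\ \hline
Sum & $U_T-U_A$ & $2(U_C-U_A)$ & $\frac43N^2-\frac12H+\frac14U_A$\\ \hline
\end{tabular}
\caption{The quartic terms of the two-loop supergraphs}\label{t1}
\end{table}

Each integral has at most one divergent subloop, formed by its first two
lines. That subloop is proportional to
\[
\frac{\Gamma(D/2-j)\,\Gamma(D/2-l)\,\Gamma(j+l-D/2)}{\Gamma(j)\,\Gamma(l)\,\Gamma(D-j-l)}
=e^{-\gamma_E\ve}\Big(\frac{A}{\ve}+A_0+O(\ve)\Big).
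\]
For $(j,l)=(1,1),\,(1,2),\,(2,2)$ one has
$(A,A_0)=(-\frac16,-\frac49),\,(\frac12,1),\,(0,1)$. The overall divergence does
not depend on the infrared regulator \cite{V}, so we restrict the last
integration to $|p_3|>1$. Subtracting the subloop in the $\overline{\rm MS}$
scheme leaves $(4\pi)^{-6}$ times the pole part of
\[
\frac12\Big(1+\frac{3\ve}2\Big)
\Big[\frac1{2\ve}\Big(\frac A\ve+A_0\Big)-\frac{A}{\ve^2}\Big].
\]
Explicitly,
\[
I_{114}\to\frac1{24\ve^2}-\frac7{144\ve},\qquad
I_{123}\to-\frac1{8\ve^2}+\frac1{16\ve},\qquad
I_{222}\to\frac1{4\ve}.
\]
Thus, after subtraction of subdivergences, the two-loop divergence of the
irreducible four-hypermultiplet function is $\int d^6x\,d^8\theta\,K_{div}$ with
\begin{equation}\label{main}
\boxed{\;(4\pi)^6K_{div}=\Big(\frac1{24\ve^2}-\frac1{48\ve}\Big)W
+\frac1\ve\Big(\frac{N^2}3-\frac H8+\frac{13U_A-4U_T}{144}\Big)\;}
\end{equation}
where
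\[
W=U_T+5U_A-6U_C .
\]
The double pole reproduces the coefficients $1,\,5,\,-6$ of the one-loop result
(\ref{Q}), as the renormalization group requires. This is a second check,
since (\ref{Q}) was not used in deriving (\ref{main}).

\section{Finite Models in the Bulk}

\subsection{One loop}

Let $G$ be simple and discard the neutral blocks. Separating (\ref{Q}) by its
degree in each block, we see that $Q\equiv0$ is equivalent to
\[
\kappa_r\,\mu_r^a\mu_r^a\equiv0,\qquad
(\kappa_r+\kappa_{r'})\,\mu^a_r\mu^a_{r'}\equiv0\quad(r\ne r').
\]
The values of $\mu_r$ span the Lie algebra, so the second condition means
$\kappa_r+\kappa_{r'}=0$.

Suppose that $\mu_r^a\mu_r^a\equiv0$. Polarizing this identity gives
\[
\la x,T^ay\ra T^az+\la y,T^az\ra T^ax+\la z,T^ax\ra T^ay=0 .
\]
Regard the left side as an operator acting on $z$, multiply it by $T^b$ and
take the trace. The result is
\begin{equation}\label{exc}
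2T_r+2C_r=C_A ,
\end{equation}
which implies $\kappa_r>0$. If there were several blocks and one $\kappa_r$ were
nonzero, all would be nonzero and hence positive. This contradicts
$\kappa_r+\kappa_{r'}=0$. Thus a model with charged matter is one-loop finite
exactly when either it has a single block with $\mu^a\mu^a\equiv0$, or
\begin{equation}\label{cond}
6C_r=T_R+5C_A\qquad\mbox{for every charged block } r .
\end{equation}

We shall use the fact that \emph{the adjoint is the only irreducible
representation with $C_r=C_A$}. Normalize the highest root by
$(\vartheta,\vartheta)=2$, so that a highest weight $\Lambda$ has
$2C_r=(\Lambda,\Lambda)+\sum_{\alpha>0}(\Lambda,\alpha)$. The positive roots not
orthogonal to $\vartheta$ are $\vartheta$ itself and some number $\ell$ of pairs
with $\alpha+\alpha'=\vartheta$. Therefore
\[
(\Lambda,\Lambda)\ge\tfrac12(\Lambda,\vartheta)^2,\qquad
\sum_{\alpha>0}(\Lambda,\alpha)\ge(\ell+1)(\Lambda,\vartheta).
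\]
Both are equalities for $\Lambda=\vartheta$, and the first is an equality only
for $\Lambda\propto\vartheta$. So $(\Lambda,\vartheta)\ge2$ implies $C_r>C_A$ unless
$\Lambda=\vartheta$. The representations with $(\Lambda,\vartheta)=1$ are the
following.
\begin{itemize}
\item $SU(N)$, antisymmetric tensors of rank $k$. The equation
$k(N-k)(N+1)/2N=N$ would require $N+1$ to divide 2.
\item $Sp(2n)$, traceless antisymmetric tensors of rank $k\le n$. The equation
$k(2n+2-k)/4=n+1$ reads $2(n+1)(k-2)=k^2$. It fails for $k\le3$, and for
$k\ge4$ the left side is larger.
\item $SO(N)$ with $N\ge7$, vector and spinors. Neither $(N-1)/2$ nor
$N(N-1)/16$ equals $N-2$.
\item The $\underline7$, $\underline{26}$, $\underline{27}$, $\underline{56}$ of
$G_2$, $F_4$, $E_6$, $E_7$. Here $C_r=2,\,6,\,26/3,\,57/4$, while
$C_A=4,\,9,\,12,\,18$.
\end{itemize}

Now let a one-loop finite model obey (\ref{kaz}). A single block with
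(\ref{exc}) is then impossible, so (\ref{cond}) holds and gives $C_r=C_A$. All
blocks are adjoint hypermultiplets, and by (\ref{kaz}) there is exactly one.
Thus, \emph{for a simple group, the only one-loop finite model with $T_R=C_A$
is the $N=(1,1)$ theory.}

Condition (\ref{kaz}) need not be assumed if the model is anomaly free. Let
$G$ be any compact group. Gauginos and matter fermions have opposite
chiralities, and the gauge anomaly cancels when \cite{TS}
\begin{equation}\label{an}
\tfrac12\tr_{\cal R}F^4=\tr_{adj}F^4
\end{equation}
for every $F$ in the Lie algebra. For $F$ in the centre the right side is
zero, so Abelian factors act trivially. For $F=F_1+F_2$ in two different
simple factors, the mixed term gives $\tr_{\cal R}F_1^2F_2^2=0$. Hence no block
is charged under both. The theory splits into free fields and decoupled
models with simple groups, each of which has charged matter.

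For a simple group, apply $\partial^2/\partial F^a\partial F^a$ to (\ref{an}).
This turns $\tr F^4$ into $2\tr[(6C_R-C_A)F^2]$, and so
\begin{equation}\label{sum}
\sum_rT_r\,(6C_r-C_A)=5C_A^2 .
\end{equation}
For a single block obeying (\ref{exc}) the left side is less than $C_A^2$, so
this case is excluded. Substituting (\ref{cond}) into (\ref{sum}) gives
\[
(T_R-C_A)(T_R+5C_A)=0 ,
\]
which is (\ref{kaz}). Thus, \emph{for any compact gauge group and any nonzero
couplings, an anomaly-free model is one-loop finite if and only if it is a
product of $N=(1,1)$ theories and free multiplets.}

The three-loop four-point amplitude of the $N=(1,1)$ theory with group $SU(N)$
has a pole proportional to $N^3+36\zeta(3)N$ \cite{Bern}. Hence no anomaly-free
model with an $SU(N)$ factor is finite. For the other groups the question is
reduced to the $N=(1,1)$ theory alone.

Table~\ref{t2} shows the five GUT models of \cite{K1}. Each violates both
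(\ref{cond}) and (\ref{sum}).

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Model & Group & Matter & $\kappa_r$ & $\sum T_r(6C_r-C_A)$ & $5C_A^2$\\ \hline
I, II & $SO(10)$ & $4\times\underline{16}$ & $57/4$ & 206 & 320\\
III & $SO(10)$ & $3\times\underline{16}+2\times\underline{10}$ & $57/4,\ 21$ & $385/2$ & 320\\
IV, V & $E_6$ & $4\times\underline{27}$ & 20 & 480 & 720\\ \hline
\end{tabular}
\caption{One-loop and anomaly coefficients at unit gauge coupling}\label{t2}
\end{table}

\subsection{Two loops}

Without the anomaly condition, (\ref{cond}) has other solutions. One is $SU(3)$
with two sextets, where $T_R=5$ and $C_r=10/3$. Another is $SU(2)$ with five
half-hypermultiplets of spin $3/2$, where $T_R=25/2$ and $C_r=15/4$. So
(\ref{kaz}) is neither sufficient nor necessary for the absence of one-loop
poles in the $S$-matrix. We now show that these cancellations do not persist.

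Let $G$ be semisimple with simple factors $G_i$, and let $r\ne r'$ be two
blocks. Consider the elastic scattering of a scalar from $r$ on a scalar from
$r'$, traced over the colour and isospin states of each. The two particles
cannot annihilate into one vector multiplet. The exchange of one vector
multiplet, however it is dressed, vanishes in the trace. Corrections to the
external legs vanish on the massless shell. The pole of this amplitude is
therefore given entirely by (\ref{main}).

The pole is a polynomial in the momenta, and we evaluate it at $t=0$. Each
term of (\ref{main}) is a product of two bilinears in $q$. The matrices
$T^{(abc)}$ are traceless on a block, so $N^2$ drops out. The other bilinears
are isosinglets. By (\ref{exp}) and (\ref{hh}), the superfield of a scalar
plane wave is $1\pm\tau\cdot\Theta+\varpi/2$ acting on its isospinor, where
$\tau$ are the Pauli matrices. An isosinglet bilinear with momenta $p$ and $-p$
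then gives
\[
\tfrac12\tr\,(1\pm\tau\cdot\Theta+\varpi/2)^2=1+4\varpi .
\]
By (\ref{norm}) all terms have the same nonzero kinematic factor
\[
\int d^8\theta\,(1+4\varpi)(1+4\varpi')=4s^2 .
\]

The colour trace over a block replaces $M^2_{ab}$ on $G_i$ by a fixed multiple
of $T_{i,r}\delta_{ab}$. Put $w_i=T_{i,r}T_{i,r'}\dim G_i\ge0$. Up to a common
factor,
\[
U_T\to\sum_iw_iT_{R,i},\qquad U_A,\ H\to\sum_iw_iC_{A,i},\qquad
U_C\to\tfrac12(C_r+C_{r'})\sum_iw_i .
\]
The pole of the traced amplitude is thus a nonzero multiple of
\begin{equation}\label{fw}
s^2\sum_iw_i\left[\Big(\frac1{48\ve^2}-\frac1{96\ve}\Big)(\kappa_{i,r}+\kappa_{i,r'})
-\frac{4T_{R,i}+5C_{A,i}}{144\,\ve}\right].
\end{equation}
If the double pole vanishes, the simple pole is a sum of terms of one sign.
It is nonzero as soon as one $w_i$ is positive. Thus, \emph{whenever two blocks
are charged under a common simple factor, the $S$-matrix requires a two-loop
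counterterm.} This includes all the models of Table~\ref{t2}.

The pole is not an effect of the off-shell subtractions. In a one-loop finite
model, (\ref{Q}) gives $\kappa_{i,r}+\kappa_{i,r'}=0$ for every $i$ with $w_i>0$.
The one-loop counterterms then amount to a change of field variables and of
gauge. Up to a local pure $1/\ve^2$ term, which arises at second order in this
change, they do not alter the two-loop amplitude. The last term of (\ref{fw})
is therefore a simple pole of the unsubtracted amplitude as well. The gauge
anomaly does not affect this conclusion. It is a finite term in the one-loop
functions with four or more vector legs, and those do not occur in this
channel at two loops.

\section{Conclusion}

We have obtained the two-loop divergence (\ref{main}) of the irreducible
four-hypermultiplet function in a general $D=6$, $N=(1,0)$ gauge theory. Its
colour-singlet part (\ref{fw}) is a physical amplitude, and it cannot be
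cancelled once two multiplets share a simple gauge factor. We have also shown
that anomaly cancellation and one-loop finiteness together imply $N=(1,1)$
supersymmetry. The relation $T_R=C_A$ therefore does not lead to new finite
theories with a simple gauge group, and there are no new anomaly-free finite
theories with any compact group.

We have not calculated the two-loop vector self-energy and vertex function.
They complete the amplitude in the channel where a single vector multiplet is
exchanged, and none of the statements above depends on them. Models in which
tensor multiplets cancel the anomaly lie outside our classification.

\end{document}
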